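# Fractional superdiffusion of energy in weakly coupled anharmonic chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernardin, Gonçalves and Jara proved that energy in a harmonic chain with exchange noise and coupling $\kappa=\gamma n^{-b}$ crosses over from diffusion to $3/2$-stable superdiffusion at $b=1/3$. We prove this for fixed even anharmonic potentials of arbitrary strength and for every $b>0$, with an explicit transport coefficient. More generally, for an even anharmonicity of size $\varepsilon$ we need only $\kappa^2\varepsilon^2\log n\to0$. At $\kappa=1$ this extends the known range for the quartic chain from $\varepsilon=o(n^{-1/4})$ to $\varepsilon=o((\log n)^{-1/2})$.

## 1. Introduction

### The model

Fix a smooth $W:\mathbb R\to\mathbb R$ such that $W$ and each of its derivatives grow at most polynomially, and $uW'(u)\ge0$ for large $|u|$. Throughout, the parameters $\varepsilon,\kappa\ge0$ stay bounded. Put
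$$V(u)=\tfrac12u^2+\varepsilon W(u),\qquad \xi=V',\qquad \mu(du)=Z^{-1}e^{-V(u)}du .$$
For a function $q$ on $\mathbb R$ write $q_x=q(\eta_x)$. The Bernardin–Stoltz chain [1] on the ring $\mathbb Z_N$ has generator
$$L=S+\kappa A,\qquad S=\sum_x\nabla_x,\qquad A=\sum_x(\xi_{x+1}-\xi_{x-1})\,\partial_{\eta_x},$$
where $\nabla_xF(\eta)=F(\eta^{x,x+1})-F(\eta)$ and $\eta^{x,x+1}$ is $\eta$ with $\eta_x,\eta_{x+1}$ exchanged.

We start the process from the invariant measure $\mu^{\otimes N}$. Its semigroup is $P_t$, and $\|\cdot\|$ is the norm of $L^2(\mu^{\otimes N})$. Other temperatures reduce to this one by rescaling $\eta$ and $W$. With $\mathsf e=V-\mu(V)$ and $\chi=\mu(\mathsf e^2)$, the energy correlation function is
$$E_t(x)=\chi^{-1}\,\mathbb E\big[\mathsf e(\eta_0(0))\,\mathsf e(\eta_x(t))\big].$$

### Previous results

Let $n$ be the spatial scale and $\mathcal L=-\frac1{\sqrt2}\{(-\Delta)^{3/4}-\nabla(-\Delta)^{1/4}\}$.

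- For $\varepsilon=0$ and $\kappa=1$, Bernardin, Gonçalves and Jara [2] showed that the scaling limit of $E_t$ is governed by $\mathcal L$.
- For $\varepsilon=0$ and $\kappa=\gamma n^{-b}$, they obtained in [3] a multiple of $\mathcal L$ for $b<1/3$, the Laplacian for $b>1/3$, and a sum of the two at $b=1/3$.
- Bernardin, Gonçalves, Jara and Simon [4] extended [2] to $W=u^4/4$, $\kappa=1$ and $\varepsilon$ of order $n^{-b}$ with $b>1/4$. In line with nonlinear fluctuating hydrodynamics [6], they conjectured the same result for $0\le b\le1/4$.
- Gonçalves and Hayashi [5] obtained the crossover for convex potentials $\beta^{-2}V(\beta u)$ in a high-temperature regime $\beta=\beta_n\to0$.

In all these results the potential is harmonic or becomes harmonic in the limit. I know of no earlier derivation of the fractional equation for a fixed anharmonic potential.

### New results

Let $s=u-\mu(u)+\nu\mathsf e$, with $\nu$ chosen so that $\mu(s\mathsf e)=0$. This is the sound mode. For even $V$ we have $\nu=0$ and $s=u$. For $v$ with $\mu(v)=0$ let
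$$\mathcal Tv(u)=e^{V(u)}\int_u^\infty v(y)e^{-V(y)}dy .$$
Define
$$c=\frac1{\mu(s^2)},\qquad I=\mu(\xi^2),\qquad w=\xi-cs,\qquad f=\mathcal Tw,$$
$$D=1+\frac{4c\,\mu(f^2)}{I},\qquad \Gamma=\frac{c^{3/2}}{2\chi\sqrt D},\qquad \psi(k)=k^2+\Gamma\,(\kappa|k|)^{3/2}e^{-i\frac\pi4\operatorname{sgn}k}.$$
The constant $\Gamma=\Gamma(\varepsilon)$ is continuous in $\varepsilon$, and $\Gamma(0)=1$.

**Theorem 1.** Consider a sequence of parameters $(\varepsilon,\kappa,k,N)$ with $0\ne k\in\frac{2\pi}N\mathbb Z$, $k\to0$ and $N\ge k^{-2}$. Assume one of the following:

- **(E)** $W$ is even and $\kappa^2\varepsilon^2\log(1/|k|)\to0$;
- **(G)** $\kappa^3\varepsilon^4|k|^{-1}\log^2(1/|k|)\to0$.

Then $\mathcal E_k=N^{-1/2}\sum_xe^{ikx}\mathsf e_x$ satisfies
$$\sup_{t\ge0}\big\|P_t\mathcal E_k-e^{-t\psi(k)}\mathcal E_k\big\|\longrightarrow0 .$$

**Corollary 2.** Let $\varepsilon_n\to\varepsilon_\infty$ and $n^{1/3}\kappa_n\to\gamma\in[0,\infty]$. Assume either that $W$ is even and $\kappa_n^2\varepsilon_n^2\log n\to0$, or that $n\kappa_n^3\varepsilon_n^4\log^2n\to0$. Set
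$$(\Theta_n,\mathbb L)=\begin{cases}\big(n^2,\ \Delta+\Gamma(\varepsilon_\infty)\gamma^{3/2}\mathcal L\big),&\gamma<\infty,\\[2pt] \big((n/\kappa_n)^{3/2},\ \Gamma(\varepsilon_\infty)\mathcal L\big),&\gamma=\infty.\end{cases}$$
Let $\pi_t$ be the density at time $t>0$ of the Lévy process with generator $\mathbb L$ started at $0$. Then for $\varphi_1,\varphi_2\in C_c^\infty(\mathbb R)$, uniformly in $N\ge n^3$,
$$\frac1n\sum_{x,y}\varphi_1\big(\tfrac xn\big)\varphi_2\big(\tfrac yn\big)E_{t\Theta_n}(x-y)\longrightarrow\iint\varphi_1(x)\varphi_2(y)\pi_t(x-y)\,dx\,dy .$$

By uniformity, the same holds for the infinite chain, understood as the local limit $N\to\infty$ of the stationary rings. The main cases are the following.

1. **Fixed even potential.** The phase diagram of [3] holds for every $b>0$, for example for $V=u^2/2+u^4/4$ at any temperature. The potential need not be convex or close to harmonic. It suffices that $\kappa_n=o((\log n)^{-1/2})$.
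2. **Fixed coupling.** For $\kappa=1$ and even $W$, the limit of [2] holds whenever $\varepsilon_n=o((\log n)^{-1/2})$. This proves the energy conjecture of [4] for all $b>0$.
3. **No symmetry.** For any fixed potential in our class, energy is diffusive when $b>1/3$.

Taking $\varepsilon=0$ recovers the main theorem of [3], including $b=0$. Its arXiv statement prints $3/2-3b/2$ and $\sqrt\gamma$. These should read $3/2+3b/2$ and $\gamma^{3/2}$, in agreement with its Lemma 3.1 and the effective equation in its introduction.

We do not treat the case where $\kappa$ and $\varepsilon$ are both fixed and positive, nor the exponentially growing potentials allowed in [5].

### Method

We decompose the energy current into a term in the range of $L$, a multiple of the energy, and a small error, in the spirit of Landim and Yau [8]. The leading corrector is quadratic, as in [2, 3].

The difficulty is that $S$ conserves $\sum_xq_x$ for every $q$, so the noise alone cannot remove the anharmonic terms. We remove them using $A$ and Stein's operator $\mathcal T$ [11]. This is a quantitative form of the observation of Fritz, Funaki and Lebowitz [7] that exchangeability and Hamiltonian invariance force Gibbs states. The averaging steps are modelled on the second-order Boltzmann–Gibbs principle [9].

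Two further correctors are needed. One produces the constant $D$, and the other removes the coupling between sound and heat.

## 2. Basic estimates

### One-site functions

Call a parameter-dependent smooth function on $\mathbb R$ *admissible* if it and each of its derivatives are bounded by polynomials independent of the parameters. All one-site functions below are admissible. Call $q$ *centred* if $\mu(q)=0$, and *fast* if it is orthogonal in $L^2(\mu)$ to $1,s,\mathsf e$, equivalently to $1,u,V$. By compactness in $\varepsilon$, the constants $c,\chi,I$ are bounded above and away from zero.

For centred $v$, direct differentiation and integration by parts give
$$\mu(\xi q)=\mu(q'),\qquad(\mathcal Tv)'=\xi\,\mathcal Tv-v,\qquad\mu(vq)=\mu(q'\,\mathcal Tv).\tag{1}$$
The function $\mathcal Tv$ is admissible. Indeed, $V(u+y)-V(u)\ge y^2/2$ for large $u$ and $y\ge0$, which bounds $\mathcal Tv$ at $+\infty$. At $-\infty$ use $\int_u^\infty ve^{-V}=-\int_{-\infty}^uve^{-V}$. The derivatives are then bounded by (1).

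From (1) and $s'=1+\nu\xi$,
$$\mu(\xi)=\mu(\xi\mathsf e)=0,\qquad\mu(\xi s)=\mu(\xi s\mathsf e)=1,\qquad\mu(\xi')=I.\tag{2}$$
Thus $w$ is the fast part of $\xi=u+\varepsilon W'$. Hence $w$ and $f$ are $\varepsilon$ times admissible functions. Also $\nu=\varepsilon\mu(W'\mathsf e)/\chi=O(\varepsilon)$.

If $v$ is fast and $\phi=\mathcal Tv$, then (1) with $q=u$ and $q=V$ gives
$$\mu(\phi)=\mu(\xi\phi)=\mu(\phi')=0.\tag{3}$$

Let $\tau_x$ be the shift, so that $\tau_xq_0=q_x$, and let $J=\xi_0\xi_1$. Then
$$A\mathsf e_0=J-\tau_{-1}J,\qquad As_0=\xi_1-\xi_{-1}+\nu(J-\tau_{-1}J).\tag{4}$$

### A dynamical seminorm

Functions of $\eta$ below are complex valued and smooth, with derivatives of polynomial growth. Put
$$[F]=N^{-1/2}\sum_xe^{ikx}\tau_xF,$$
and write $F\doteq G$ if $[F]=[G]$. Then $1\doteq0$ and $\tau_yF\doteq e^{-iky}F$. Both $S$ and $A$ commute with $[\,\cdot\,]$.

Let $\mathcal D(\Phi)=\langle\Phi,-S\Phi\rangle=\frac12\sum_x\|\nabla_x\Phi\|^2$. For $\lambda\in(0,1]$, to be chosen later, define
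$$\|F\|_*^2=\lambda\sup_{t\le1/\lambda}\mathbb E\Big|\int_0^t[F](\eta(t'))\,dt'\Big|^2 .$$
The next lemma collects standard bounds of Kipnis–Varadhan type; see [10].

**Lemma 3.** With an absolute constant $C$:

(a) $\|SF\|_*^2+\|\kappa AF\|_*^2\le C\big(\lambda\|[F]\|^2+\mathcal D([F])\big)$.

(b) If $|\langle\Phi,[F]\rangle|^2\le M\big(\lambda\|\Phi\|^2+\mathcal D(\Phi)\big)$ for all $\Phi$, then $\|F\|_*^2\le CM$.

(c) $\|\nabla_zF\|_*\le C\|F\|$ for every $z$.

*Proof.* The Dynkin martingale of $\Phi$ has second moment $2t\mathcal D(\Phi)$. The same is true for the time-reversed process, whose generator is $S-\kappa A$. This bounds the time integrals of $(S\pm\kappa A)\Phi$ and gives (a).

For (b), take $\Phi=(\lambda-S)^{-1}[F]$, a finite combination of permuted copies of $[F]$. The hypothesis gives $\lambda\|\Phi\|^2+\mathcal D(\Phi)\le M$. Write $[F]=\lambda\Phi-S\Phi$, and use stationarity for the first term and the preceding bound for the second.

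For (c),
$$|\langle\Phi,[\nabla_zF]\rangle|\le N^{-1/2}\sum_x\|\nabla_{x+z}\Phi\|\,\|F\|\le\|F\|\sqrt{2\mathcal D(\Phi)},$$
so (b) applies. ∎

### Monomials

A *monomial of degree $d$* is a product of $d$ centred one-site functions at distinct sites. Fix centred $q^1,\dots,q^d$. For gaps $\mathbf r=(r_1,\dots,r_{d-1})$ with $r_i\ge1$, put
$$M_{\mathbf r}=q^1_0\,q^2_{r_1}\cdots q^d_{r_1+\dots+r_{d-1}}.$$
Let $R=\lceil\lambda^{-1/2}\rceil$ and $\Lambda=\{1,\dots,R\}^{d-1}$. Write $\partial$ for the discrete gradient in $\mathbf r$.

**Lemma 4.** Let $N>2d(R+2)$ and $F=\sum K(\mathbf r)M_{\mathbf r}$, with $K$ supported in $\Lambda$. The following hold with $C$ depending only on $d$ and on bounds for the $\mu(|q^i|^2)$.

(a) $\|[F]\|^2+\mathcal D([F])\le C\sum|K|^2$. If $K$ vanishes whenever some gap equals $1$, then $\mathcal D([F])\le C\sum(|\partial K|^2+k^2|K|^2)$.

(b) If $|K|\le a$ and $K$ is supported in $\prod_i[1,m_i]$, then
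$$\|F\|_*^2\le Ca^2\int_0^{1/\lambda}\prod_{i=1}^{d-1}m_i\min\big(1,m_i/\sqrt t\big)\,dt .$$

(c) If $d=2$ and $\sum K=0$, then $\|F\|_*^2\le C\sum_{r\ge1}\big|\sum_{r'>r}K(r')\big|^2$.

*Proof.* The functions $\tau_xM_{\mathbf r}$ have distinct supports, so they are orthogonal. Each is affected by at most $2d$ exchanges. This gives the first part of (a).

If no gap equals $1$, an exchange affecting the monomial moves one factor to an empty site. This changes at most two gaps by one unit, and changes the phase $e^{ikx}$ by at most a factor $e^{\pm ik}$. The second part of (a) follows.

For (b) and (c), set $\hat\Phi(\mathbf r)=\langle\Phi,[M_{\mathbf r}]\rangle$. We claim that
$$\sum_\Lambda|\hat\Phi|^2\le C\|\Phi\|^2,\qquad\sum_{\text{edges of }\Lambda}|\partial\hat\Phi|^2\le C\mathcal D(\Phi).\tag{5}$$
The first bound is Bessel's inequality. For the second, suppose $\mathbf r'$ arises from $\mathbf r$ by moving a given factor, other than the first, from its site $z=z(\mathbf r)$ to an empty site $z+1$. Then $M_{\mathbf r'}-M_{\mathbf r}=\nabla_zM_{\mathbf r}$, so
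$$|\hat\Phi(\mathbf r')-\hat\Phi(\mathbf r)|^2\le\sum_x|\langle\nabla_x\Phi,\tau_{x-z}M_{\mathbf r}\rangle|^2 .$$
Summing over $\mathbf r$ and using Bessel's inequality for each $x$ gives at most $C\mathcal D(\Phi)$. Any gap can be increased by one through at most $d-1$ such moves, starting with the last factor. This proves (5).

Since $\langle\Phi,[F]\rangle=\sum K\hat\Phi$, part (c) follows from summation by parts, (5) and Lemma 3(b).

Likewise, if $\Delta_\Lambda$ is the Neumann Laplacian on $\Lambda$, then
$$\|F\|_*^2\le C\langle K,(\lambda-\Delta_\Lambda)^{-1}K\rangle=C\int_0^\infty e^{-\lambda t}\langle K,e^{t\Delta_\Lambda}K\rangle\,dt .$$
The kernel of $e^{t\Delta_\Lambda}$ is a product of one-dimensional Markov kernels, each bounded by $C(t\wedge\lambda^{-1})^{-1/2}$. Hence $\langle K,e^{t\Delta_\Lambda}K\rangle$ is at most $Ca^2$ times the integrand in (b), evaluated at $t\wedge\lambda^{-1}$. That integrand is nonincreasing, so (b) follows. ∎

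## 3. Reduction to a decomposition of the current

By complex conjugation we may assume $k>0$. Passing to subsequences, we may assume that either $\kappa^2/k\to0$ or $\kappa^2/k$ is bounded away from zero.

In the first case take $\lambda=k^2$. In the second, which we call the *main case*, take
$$\ell=(\kappa k)^{-1/2},\qquad\lambda=\ell^{-3}.$$
In the main case $\ell\to\infty$ and
$$k\le C\ell^{-4/3},\qquad\kappa^{-1}\le C\ell^{2/3},\qquad\kappa^2\varepsilon^2\log\ell\to0.\tag{6}$$
Under (G) we have moreover $\kappa^2\varepsilon^2\ell\log\ell\to0$. In both cases $N/R\to\infty$, so Lemma 4 applies.

**Proposition 5.** In the main case, for every $\sigma>0$ there are functions $U$ and numbers $z$, depending on the parameters, such that eventually
$$\|[U]\|^2\le C_\sigma\ell^3,\qquad|z-\Gamma e^{-i\pi/4}|\le\sigma,\qquad\|\mathcal R\|_*\le\sigma\sqrt\ell,$$
where $\mathcal R=J+LU+iz\ell^{-1}\mathsf e_0$.

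*Proof of Theorem 1, given Proposition 5.* If $\kappa^2/k\to0$, set $U=0$, $z=0$ and $\mathcal R=J$. In both cases let $\omega=\kappa(1-e^{ik})$. By (4),
$$L[\mathsf e_0+\omega U]=-\tilde\psi\,[\mathsf e_0]+\omega[\mathcal R],\qquad\tilde\psi=2-2\cos k+i\omega z/\ell,$$
where the last term of $\tilde\psi$ is absent in the first case. Thus $y(t)=P_t\mathcal E_k$ satisfies
$$y(t)-y(0)+\psi\int_0^ty=\omega(1-P_t)[U]+(\psi-\tilde\psi)\int_0^ty+\omega\int_0^tP_{t'}[\mathcal R]\,dt'.$$

Fix $T$ and let $t\le T/|\psi|$. Since $\lambda\le C|\psi|$, conditional Jensen and stationarity bound the norm of the right side by
$$2|\omega|\,\|[U]\|+C_T\frac{|\psi-\tilde\psi|}{|\psi|}+C_T|\omega|\lambda^{-1/2}\|\mathcal R\|_*.\tag{7}$$

In the first case, Lemma 4(b) gives $\|J\|_*^2\le C/k$, and $\psi\sim k^2\sim\tilde\psi$. So (7) tends to zero.

In the main case $\omega=-i\ell^{-2}(1+O(k))$ and $|\psi|\ge C^{-1}(k^2+\ell^{-3})$. So (7) is at most $C_T\sigma+o(1)$, and $\sigma$ is arbitrary.

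Gronwall's inequality now gives the theorem for $t\le T/|\psi|$. For larger $t$, use that $P_t$ is a contraction and $\operatorname{Re}\psi\ge|\psi|/\sqrt2$. Both $y(t)$ and $e^{-t\psi}y(0)$ then have norm at most $Ce^{-T/\sqrt2}+o(1)$. Let $T\to\infty$. ∎

*Proof of Corollary 2.* Take any sequence $N=N_n\ge n^3$. We have
$$\hat E_t(k):=\sum_xe^{ikx}E_t(x)=\chi^{-1}\int\overline{\mathcal E_k}\,P_t\mathcal E_k\,d\mu^{\otimes N},$$
so $|\hat E_t|\le1$. Put $\hat\varphi^n(q)=n^{-1}\sum_x\varphi(x/n)e^{iqx/n}$. The sum in the corollary equals
$$\frac nN\sum_{k\in\frac{2\pi}N\mathbb Z\cap(-\pi,\pi]}\hat\varphi_1^n(-nk)\,\hat\varphi_2^n(nk)\,\hat E_{t\Theta_n}(k).$$

By Theorem 1, $\hat E_{t\Theta_n}(k)-\int e^{inkx}\pi_t(x)dx\to0$ uniformly for $nk$ in compact subsets of $\mathbb R\setminus\{0\}$. Also $|\hat\varphi_i^n(q)|\le C/(1+|q|)$ for $|q|\le\pi n$, which controls the remaining frequencies. The Riemann sums therefore converge to the Fourier representation of the stated integral. ∎

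The rest of the paper proves Proposition 5.

## 4. Negligible terms

Write $F\equiv G$ if $\|F-G\|_*^2=o(\ell)$, and call $F$ *negligible* if $F\equiv0$. Auxiliary parameters $m,\delta$ stay fixed as $\ell\to\infty$. Constants may depend on them, except that constants in bounds displaying $m$ explicitly do not depend on $m$.

We write $\mathcal O_{j,d}(a)$ for any function that is $\doteq$ to a sum of boundedly many expressions $\sum K(\mathbf r)M_{\mathbf r}$ with the following properties:

- the degree is bounded and at least $d$;
- $|K|\le Ca$;
- on the support of $K$, at most $j$ specified gaps range up to $C\ell$, and the others are bounded.

Evaluating the integral in Lemma 4(b) gives the middle column below, up to constants. The last column follows from (6) and the sentence after it.

| $(j,d)$ | bound on $\Vert\mathcal O_{j,d}(1)\Vert_*^2$ | $\mathcal O_{j,d}(a)$ is negligible for $a=$ |
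|---|---|---|
| $(0,1)$ | $\ell^3$ | $\ell^{-4/3}$ |
| $(0,2)$ | $\ell^{3/2}$ | $\ell^{-1}$ |
| $(1,2)$ | $\ell^{7/2}$ | $\ell^{-4/3}$ |
| $(1,3)$ | $\ell^2\log\ell$ | $\ell^{-1}$, and under (G) also $\kappa\varepsilon$ |
| $(1,4)$ | $\ell\log\ell$ | $\kappa\varepsilon$ |
| $(2,3)$ | $\ell^4\log\ell$ | $\ell^{-2}$ |
| $(2,4)$ | $\ell^3$ | $\kappa\varepsilon/\ell$ |

### Removing a fast factor

**Lemma 6.** (a) Let $F=\sum K(\mathbf r)M_{\mathbf r}$ be a single sum of type $\mathcal O_{j,d}(a)$. Suppose one factor is fast and all gaps are at least $3$ on the support of $K$. Then
$$\kappa F=F'+\mathcal O_{j,d+1}(\kappa a),\qquad\|F'\|_*^2\le C\sum|K|^2,$$
where $C$ depends only on the factors.

(b) If $\mu(q\mathsf e)=0$, then $\ell^{-1}q_0\equiv0$.

(c) Let $p,q$ be centred, with one of them fast. Then $\sum_{1\le r\le C\ell}K(r)p_0q_r\equiv0$ whenever $|K|\le C/\ell$. Also $p_0q_1\equiv0$.

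*Proof.* (a) Let $v$ be the fast factor and $\phi=\mathcal Tv$. By (1),
$$A(\phi_0\xi_1)=-Iv_0+\phi'_0(\xi_1^2-I)-(\xi\phi)_0(\xi_1'-I)-\xi_{-1}\phi_0'\xi_1+\phi_0(\xi_1'-I)\xi_2+I\phi_0\xi_2.\tag{8}$$
By (2) and (3), every term after the first is a monomial of degree at least $2$.

Let $\tilde F$ be $F$ with the factor $v_x$ replaced by $\phi_x\xi_{x+1}$. For any other factor, $Aq_y=(\xi_{y+1}-\xi_{y-1})q_y'$ is a sum of monomials of degree at least $1$ supported in $[y-1,y+1]$. Since the gaps are at least $3$, no sites collide when we apply the Leibniz rule. Hence
$$A\tilde F=-IF+\mathcal O_{j,d+1}(a).$$
Take $F'=-\kappa A\tilde F/I$ and apply Lemmas 3(a) and 4(a).

(b) Such a $q$ is a combination of $1$, $\xi$ and a fast function $v$. By (a), $\|v_0\|_*^2\le C(\kappa^{-2}+\ell^{3/2})\le C\ell^{3/2}$. Next, $\kappa A\eta_0\doteq-2i\kappa\sin(k)\,\xi_0$ and $\mathcal D([\eta_0])\le Ck^2$. So Lemma 3(a) gives $\|\xi_0\|_*^2\le C\ell^4(\lambda+k^2)\le C\ell^{4/3}$.

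(c) The terms with $r\le2$ are $\mathcal O_{0,2}(1/\ell)$. By (a), the rest is $\mathcal O_{1,3}(1/\ell)$ plus a term of squared seminorm at most $C\kappa^{-2}/\ell\le C\ell^{1/3}$. This proves the first claim.

For the second, let $M=\lceil\delta\ell\rceil$. Lemma 4(c) gives
$$\Big\|p_0q_1-\frac1M\sum_{r=1}^Mp_0q_r\Big\|_*^2\le CM,$$
with $C$ independent of $\delta$. The average is negligible by the first claim. Let $\delta\to0$. ∎

### Two-body sums

For a kernel $g$ supported in $|r|\le C\ell$, define
$$B(g;F,G)=\sum_{r\in\mathbb Z}g(r)e^{ikr/2}\,F\,\tau_rG .$$
Inside $B$, a one-site function $q$ means $q_0$. Changing the summation variable gives
$$\begin{aligned}B(g;\tau_yF,G)&\doteq B(e^{-iky/2}g(\cdot+y);F,G),\\ B(g;F,\tau_yG)&=B(e^{-iky/2}g(\cdot-y);F,G),\\ B(g;F,G)&\doteq B(g(-\,\cdot);G,F).\end{aligned}\tag{9}$$
In particular, $B(g;s,s)\doteq0$ for odd $g$.

For a bounded, compactly supported function $\rho$, put
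$$Q(\rho)=\ell^{-1}\sum_{r\ge1}\rho(r/\ell)s_0s_r .$$
Suppose $\rho$ is even, $g(r)=\ell^{-1}\rho(r/\ell)+O(\ell^{-4/3})$, and $p,q$ are orthogonal to $1$ and $\mathsf e$. Then
$$B(g;p,q)\equiv2c^2\mu(ps)\mu(qs)\,Q(\rho)+\frac{\rho(0)\,\mu(pq\mathsf e)}{\chi\ell}\,\mathsf e_0.\tag{10}$$
Indeed, the error in $g$ contributes $\mathcal O_{0,1}(\ell^{-4/3})+\mathcal O_{1,2}(\ell^{-4/3})$. The term $r=0$ is handled by Lemma 6(b). For $r\ne0$, write $p=c\mu(ps)s+\text{fast}$, and likewise for $q$, and use Lemma 6(c). Finally combine $r$ with $-r$ and drop the phases $e^{ikr/2}$, at a cost $\mathcal O_{1,2}(k)$.

Call $g$ a *far kernel* if it is supported in $C^{-1}\ell\le|r|\le C\ell$, with $|g|\le C$ and $|g(r+1)-g(r)|\le C/\ell$. By (9) we have the following rule.

> **Translation rule.** Let $g$ be a far kernel, and let $F,G$ be monomials of bounded support and total degree at least $3$. Translating $F$ or $G$ by a bounded amount changes $B(g;F,G)$ by $\mathcal O_{1,3}(1/\ell)\equiv0$.

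### Nonlinear terms in the sound current

**Lemma 7.** Let $g$ be an odd far kernel, and let $F$ be a monomial of degree at least $2$ supported in a fixed finite set. Under (E), assume also that each factor of $F$ is even or odd, and that $F(-\eta)=-F(\eta)$. Then
$$\kappa\varepsilon\,B(g;F,s)\equiv0 .$$

*Proof.* If the degree is at least $3$, the expression is $\mathcal O_{1,4}(\kappa\varepsilon)$. Under (G) it is in any case $\mathcal O_{1,3}(\kappa\varepsilon)$. So assume (E) and $F=p_xq_y$, with $p$ odd and $q$ even.

*Step 1: relocation.* For bounded $x'\ne y'$, the difference $B(g;p_xq_y-p_{x'}q_{y'},s)$ is a sum of boundedly many terms $\nabla_zB(g;p_{x''}q_{y''},s)$. By Lemma 3(c) and orthogonality, its squared seminorm is $O(\ell)$. Since $\kappa\varepsilon\to0$, we may relocate $p$ and $q$ at negligible cost. The same holds with $g$ restricted to $r>0$ or to $r<0$.

Now $p$ is a multiple of $s$ plus a fast function, and $q$ is a multiple of $\mathsf e$ plus a fast function. This leaves two cases.

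*Step 2: one factor is fast.* Replace $p_xq_y$ by $m^{-1}\sum_{y'=3}^{m+2}p_0q_{y'}$. The resulting kernels satisfy $\sum|K|^2\le C\ell/m$, and the remainder in Lemma 6(a) contributes $\mathcal O_{1,4}(\kappa\varepsilon)$. Hence
$$\|\kappa\varepsilon B(g;F,s)\|_*^2\le C\ell/m+o(\ell).$$
Let $m\to\infty$.

*Step 3: $F=s_0\mathsf e_1$.* The corrector for this term measures the energy lying between two sound factors. Put
$$\tilde g(r)=g(r)e^{ikr/2},\qquad\theta(a)=\min\{1,(a-4)_+/m\},\qquad\dot\theta(a)=\theta(a+1)-\theta(a-1).$$
Then $\dot\theta$ is supported in $[4,m+4]$, with $\sum\dot\theta=2$ and $\sum\dot\theta^2\le4/m$. Define
$$X=\sum_{a,b\ge1}K(a,b)\,s_0\,\mathsf e_a\,s_{a+b},\qquad K(a,b)=\tilde g(a+b)\theta(a)\theta(b).$$
We have $\sum|K|^2\le C\ell^2$ and $\sum|\partial K|^2\le C(1+\ell/m)$. Lemmas 3(a) and 4(a) give
$$\|\kappa AX\|_*^2\le C(1+\ell/m).\tag{11}$$

By (4) with $\nu=0$,
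$$AX\doteq\sum_{a,b}\big(K_1\,\xi_0\mathsf e_as_{a+b}+K_2\,s_0\mathsf e_a\xi_{a+b}+K_3\,s_0\xi_a\xi_{a+1}s_{a+b}\big),$$
where
$$\begin{aligned}K_1&=e^{-ik}K(a+1,b)-e^{ik}K(a-1,b)=\tilde g(a+b)\dot\theta(a)+K_1',\\ K_2&=K(a,b-1)-K(a,b+1)=-\tilde g(a+b)\dot\theta(b)+K_2',\\ K_3&=K(a,b)-K(a+1,b-1).\end{aligned}$$
All these kernels are supported in $4\le a,b\le C\ell$, and $K_1',K_2'=O(1/\ell)$. When $a,b>m+5$, we have $K_3=0$ and $K_1'+K_2'=O(k)$.

Multiply by $\kappa\varepsilon$, and substitute $\xi=cs+w$ in the first two terms. There are four kinds of contribution.

- The $K_3$ term is $\mathcal O_{1,4}(\kappa\varepsilon)$, hence negligible.
- The terms containing $w$ are covered by Lemma 6(a). The leading kernels have square sum at most $C\ell/m$, with remainder $\mathcal O_{1,4}(\kappa\varepsilon)$. The kernels $K_1',K_2'$ have square sum $O(1)$, with remainder $\mathcal O_{2,4}(\kappa\varepsilon/\ell)$. The total squared seminorm is at most $C\ell/m+o(\ell)$.
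- The term $c\kappa\varepsilon\sum(K_1'+K_2')s_0\mathsf e_as_{a+b}$ is $\mathcal O_{1,3}(1/\ell)+\mathcal O_{2,3}(\kappa k)$. It is negligible because $\kappa k=\ell^{-2}$.
- What remains is
$$c\kappa\varepsilon\sum_a\dot\theta(a)\sum_{r>0}\tilde g(r)\big(s_0\mathsf e_as_r-s_0\mathsf e_{r-a}s_r\big).$$

Since $g$ is odd, $-\tilde g(r)s_0\mathsf e_{r-a}s_r\doteq\tilde g(-r)s_0\mathsf e_{-a}s_{-r}$. By Step 1, the last display is therefore $\equiv2c\kappa\varepsilon B(g;s_0\mathsf e_1,s)$. Together with (11), this gives
$$\|\kappa\varepsilon B(g;s_0\mathsf e_1,s)\|_*^2\le C\ell/m+o(\ell).$$
Let $m\to\infty$. ∎

## 5. Proof of Proposition 5

### Step 1: the profile

Put
$$\alpha=\sqrt{c/D}\;e^{i\pi/4},\qquad H_*(x)=\frac{c^2}{4D\alpha}e^{-\alpha|x|}.$$
Direct computation gives
$$\frac{2H_*(0)}\chi=\Gamma e^{-i\pi/4},\qquad2ic\int_{\mathbb R}H_*=c^2,\qquad DH_*'(x)+ic\int_x^\infty H_*=0\quad(x>0).$$

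Choose $\vartheta_\delta\in C_c^\infty(0,\infty)$ with values in $[0,1]$ and equal to $1$ on $[\delta,1/\delta]$. For small $\delta$ let
$$H(x)=-a_\delta\int_{|x|}^\infty\vartheta_\delta H_*',\qquad\rho=4icH-4DH'',$$
where $a_\delta$ is fixed by $\int H=\int H_*$. The function $H$ is smooth, even, compactly supported and constant near $0$. Hence $\int_0^\infty\rho=c^2$.

Since $\int_x^\infty\rho=4DH'(x)+4ic\int_x^\infty H$, dominated convergence shows that, as $\delta\to0$,
$$a_\delta\to1,\qquad H(0)-H_*(0)\to0,\qquad\int_0^\infty\Big|\int_x^\infty\rho\Big|^2dx\to0,\tag{12}$$
uniformly in $\varepsilon$. Fix $\delta$ for now.

### Step 2: the quadratic corrector

Let $h(r)=\ell H(r/\ell)$ and $U_0=B(h;s,s)$. We use (9), the equalities $h(\pm1)=h(0)$, and the product rule $S(FG)=F\,SG+G\,SF+\sum_x\nabla_xF\,\nabla_xG$. They give
$$SU_0\doteq2B(h_2;s,s)+h(0)(1-e^{ik/2})^2(s_1-s_0)^2,$$
where
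$$h_2(r)=\cos(k/2)\big(h(r+1)+h(r-1)\big)-2h(r)=\ell^{-1}H''(r/\ell)+O(\ell^{-5/3}).$$
The last term of $SU_0$ is $\mathcal O_{0,1}(k^2\ell)$, which is negligible. Since $H''(0)=0$, (10) gives
$$SU_0\equiv4Q(H'').\tag{13}$$

Next put
$$g(r)=\cos(k/2)\big(h(r+1)-h(r-1)\big),\qquad h_1(r)=\sin(k/2)\big(h(r+1)+h(r-1)\big).$$
Then $g$ is an odd far kernel, and $\kappa h_1(r)=\ell^{-1}H(r/\ell)+O(\ell^{-2})$. By (4) and (9),
$$\kappa AU_0\doteq2\kappa B(g;\xi,s)-2iB(\kappa h_1;\xi,s)+2\kappa\nu B\big(h-e^{ik/2}h(\cdot-1);J,s\big).$$

The last term vanishes under (E). Under (G), its kernel is $O(1)$ everywhere and $O(k\ell)$ at $r=0,1$. As $\kappa k\ell=1/\ell$, the term is
$$\mathcal O_{1,3}(\kappa\varepsilon)+\mathcal O_{0,2}(1/\ell)+O(1/\ell)\,\xi_0 .$$
This is negligible by the table and Lemma 6(b).

In the first term we may replace $\xi$ by $w$, because $B(g;s,s)\doteq0$. Applying (10) and (2) to the second term, we obtain
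$$\kappa AU_0\equiv2\kappa B(g;w,s)-4ic\,Q(H)-\frac{2iH(0)}{\chi\ell}\,\mathsf e_0.\tag{14}$$

### Step 3: the anharmonic corrector

We now cancel $2\kappa B(g;w,s)$. Let $\zeta$ be a primitive of $f$ minus its orthogonal projection on $\operatorname{span}(1,\mathsf e)$. Then $\zeta'-f$ is a multiple of $\xi$. By (1) and (3), $\mu(\zeta\xi)=0$ and $\mu(\zeta w)=\mu(f^2)$. Therefore
$$c\,\mu(\zeta s)=-\mu(f^2).\tag{15}$$

Define
$$Y_{x,y}=f_x\xi_y-\xi_xf_y,\qquad G_m=\sum_{y=1}^m\Big(1-\frac{y-1}m\Big)Y_{0,y},\qquad U_1=\frac1IB\Big(g;\frac2\kappa\zeta_0+G_m,\,s\Big).$$
The two arguments of $B$ are far apart on the support of $g$, so the Leibniz rule holds for $S$ as well as for $A$. Thus $I\,LU_1=T_1+\dots+T_5$, where
$$T_1=\tfrac2\kappa SB(g;\zeta,s),\qquad T_2=B(g;G_m,Ls_0),\qquad T_3=B(g;2A\zeta_0+SG_m,s),$$
$$T_4=\kappa B(g;AG_m,s),\qquad T_5=2B(g;\zeta,As_0).$$

**The term $T_1$.** Lemmas 3(a) and 4(a) give $\|T_1\|_*^2\le C\kappa^{-2}/\ell\le C\ell^{1/3}$. So $T_1\equiv0$.

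**The term $T_2$.** The function $Ls_0$ is a sum of differences of translates of monomials, and $G_m$ has degree $2$. The translation rule gives $T_2\equiv0$.

**The term $T_3$.** Write $\sim$ for equality up to translating individual monomials. By (4),
$$A\zeta_0\sim f_0(\xi_1-\xi_{-1})\sim Y_{0,1}.$$
For all $y\ge1$,
$$SY_{0,y}=Y_{-1,y}+Y_{1,y}+Y_{0,y+1}+Y_{0,y-1}-4Y_{0,y}.$$
For $y=1$ this uses the antisymmetry of $Y$. Summation by parts gives
$$SG_m\sim-2Y_{0,1}+\tfrac2m(Y_{0,m+1}-Y_{0,1}).$$
Hence
$$2A\zeta_0+SG_m\sim\nabla_0\Big(\frac2m\sum_{y=1}^mY_{-y,0}\Big).$$
The $Y_{-y,0}$ are orthogonal. The translation rule and Lemma 3(c) now yield
$$\|T_3\|_*^2\le C_\delta\,\ell/m+o(\ell).\tag{16}$$

**The term $T_4$.** By (8), $A(f_0\xi_1)+Iw_0$ is a sum of monomials of degree at least $2$. Spatial reflection reverses the sign of $A$, so the same holds for $A(\xi_0f_1)-Iw_1$. For $y\ge2$, the Leibniz rule shows that it holds for $AY_{0,y}$. Since $f$ is $\varepsilon$ times an admissible function,
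$$AG_m=-I(w_0+w_1)+\varepsilon Z_m,$$
where $Z_m$ is a finite sum of monomials of degree at least $2$ with admissible factors.

Under (E), $f$ is even and $\xi$ is odd, so these monomials satisfy the parity hypothesis of Lemma 7. Thus $\kappa\varepsilon B(g;Z_m,s)\equiv0$ under either (E) or (G). Also $B(g;w_1-w_0,s)\equiv0$ by (9) and Lemma 6(c). Therefore
$$T_4\equiv-2I\kappa\,B(g;w,s).$$

**The term $T_5$.** The part of $As_0$ containing $\nu$ contributes a negligible term by the translation rule. By (9), the rest is $2B(g_1;\zeta,\xi)$, where
$$g_1(r)=e^{-ik/2}g(r-1)-e^{ik/2}g(r+1)=-4\ell^{-1}H''(r/\ell)+O(\ell^{-4/3}).$$
By (10) and (15),
$$T_5\equiv16c\,\mu(f^2)\,Q(H'')=4I(D-1)\,Q(H'').$$

Adding the five terms,
$$LU_1\equiv-2\kappa B(g;w,s)+4(D-1)Q(H'')+T_3/I.\tag{17}$$

### Step 4: conclusion

Take $U=U_0+U_1$ and $z=2H(0)/\chi$. By Lemma 4(a) and (6),
$$\|[U]\|^2\le C(\ell^3+\kappa^{-2}\ell)\le C\ell^3 .$$
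Lemma 6(c) gives $J\equiv c^2s_0s_1$. Adding (13), (14) and (17), we find
$$\mathcal R=J+LU+iz\ell^{-1}\mathsf e_0\equiv c^2s_0s_1-Q(\rho)+T_3/I .$$

The function $c^2s_0s_1-Q(\rho)$ has kernel $c^2\mathbf 1_{r=1}-\ell^{-1}\rho(r/\ell)$. Its sum over $r\ge1$ is $O(1/\ell)$, because $\int_0^\infty\rho=c^2$. We can make this sum zero by changing the value at $r=1$, at the negligible cost $\mathcal O_{0,2}(1/\ell)$. Lemma 4(c) and (16) then give
$$\ell^{-1}\|\mathcal R\|_*^2\le C\int_0^\infty\Big|\int_x^\infty\rho\Big|^2dx+\frac{C_\delta}m+o(1),$$
with $C$ independent of $\delta$ and $m$.

Given $\sigma$, use (12) to choose $\delta$ so that the first term is below $\sigma^2/3$ and $|z-\Gamma e^{-i\pi/4}|\le\sigma$. Then choose $m$ so that $C_\delta/m\le\sigma^2/3$. This proves Proposition 5, and with it Theorem 1 and Corollary 2. ∎
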